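\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dl}{\,\mathrm{d}\lambda}

\begin{document}

\title[Log-Hyperconvexity and Bergman Distance]{Log-Hyperconvexity and the Sharp Constant\\ for the Bergman Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\mathbb C^n$ be a bounded domain with a continuous negative plurisubharmonic function $\rho$ such that $-\rho\lesssim|\log\delta|^{-\alpha}$. We show that the Bergman distance from a fixed point is at least $\frac{\pi}{2\log\Lambda}\log\log|\log\delta|-C$, where $\Lambda=1+\frac1\alpha$ for $n=1$ and $\Lambda=(1+\frac1\alpha)(1+\frac n\alpha)$ for $n\ge2$. For every $n$ and every $\alpha>0$ this bound is attained up to the additive constant.
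\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\mathbb C^n$ is called hyperconvex when it can be exhausted by a continuous negative plurisubharmonic (psh) function $\rho$. Such a domain is Bergman complete (cf. \cite{BP,Herbort}), and one would like to read off the growth of the Bergman distance $d_B$ from the decay of $\rho$. Since constants matter in this paper, we fix the normalization: a tangent vector $X$ has length
$$
\Big(\sum_{j,k}\frac{\partial^2\log K_\Omega(z)}{\partial z_j\partial\bar z_k}X_j\overline{X}_k\Big)^{1/2},
$$
where $K_\Omega(z)=K_\Omega(z,z)$ is the Bergman kernel. We write $\delta$ for the boundary distance and $z_0$ for a fixed point of $\Omega$.

The first effective result, $d_B(z_0,z)\gtrsim\log|\log\delta(z)|$, was proved by Diederich-Ohsawa \cite{DO} when $-\rho$ lies between two powers of $\delta$. B\l ocki \cite{Blocki05} reached the lower bound $|\log\delta|/\log|\log\delta|$ when $-\rho\asymp\delta^\alpha$, and Chen \cite{Chen17} did so assuming only $-\rho\lesssim\delta^\alpha$. Logarithmic decay was considered by Chen-Zheng \cite{CZ}.

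\begin{definition}[cf. \cite{CZ}]
Let $\alpha>0$. A bounded domain $\Omega\subset\mathbb C^n$ satisfies $(H_\alpha)$ if it carries a continuous negative psh function $\rho$ with
$$
-\rho\lesssim|\log\delta|^{-\alpha}\quad\text{near }\partial\Omega .
$$
The supremum of these $\alpha$ is the log-hyperconvexity index $\alpha_l(\Omega)$.
\end{definition}

For instance, all bounded pseudoconvex domains with H\"older boundary have positive index (cf. \cite{Yu}). The main theorem of \cite{CZ} gives
\begin{equation}\label{eq:triple}
d_B(z_0,z)\gtrsim\log\log|\log\delta(z)|
\end{equation}
when $\alpha_l(\Omega)>\frac12\big(n-1+\sqrt{(n-1)(n+3)}\big)$; see \cite{ChenCap} for an earlier planar result. Recently Chen-Xiong \cite{CX} proved a lower bound for an arbitrary rate of decay, which contains \eqref{eq:triple} for all $\alpha_l(\Omega)>0$, and they asked for the optimal estimates. Under $(H_\alpha)$, the coefficient in \eqref{eq:triple} that comes out of their proof is $\arccos(1/\sqrt8)/\big((n+1)\log(1+1/\alpha)\big)$.

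We shall find the optimal estimate under $(H_\alpha)$ up to a bounded error. Put
$$
\Lambda_n(\alpha):=\begin{cases}1+\dfrac1\alpha,& n=1,\\[3mm]
\Big(1+\dfrac1\alpha\Big)\Big(1+\dfrac n\alpha\Big),& n\ge2.\end{cases}
$$

\begin{theorem}\label{th:lower}
If a bounded domain $\Omega\subset\mathbb C^n$ satisfies $(H_\alpha)$ for some $\alpha>0$, then there is a constant $C$ such that
\begin{equation}\label{eq:main}
d_B(z_0,z)\ge\frac{\pi}{2\log\Lambda_n(\alpha)}\,\log\log|\log\delta(z)|-C
\end{equation}
whenever $\delta(z)$ is small enough.
\end{theorem}

\begin{theorem}\label{th:sharp}
For every $n\ge1$ and $\alpha>0$ there are a bounded domain $\Omega\subset\mathbb C^n$ satisfying $(H_\alpha)$ and points $z_k\to\partial\Omega$ such that
$$
d_B(z_0,z_k)=\frac{\pi}{2\log\Lambda_n(\alpha)}\,\log\log|\log\delta(z_k)|+O(1).
$$
\end{theorem}

Since $\Lambda_n$ is continuous and strictly decreasing, Theorem \ref{th:lower} forces the domain of Theorem \ref{th:sharp} to have index exactly $\alpha$, and we get

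\begin{corollary}
For $n\ge1$ and $0<\alpha<\infty$,
$$
\min_{\Omega\Subset\mathbb C^n,\ \alpha_l(\Omega)=\alpha}\ \liminf_{z\to\partial\Omega}\frac{d_B(z_0,z)}{\log\log|\log\delta(z)|}=\frac{\pi}{2\log\Lambda_n(\alpha)} .
$$
\end{corollary}

\begin{remark}
For fixed $\alpha$ the best constant decays like $1/\log n$, rather than $1/n$. The plane is exceptional: its constant is twice the value obtained by putting $n=1$ in the formula for higher dimensions.
\end{remark}

\begin{remark}
Theorem 1.1 of \cite{CZ} is stated with a hypothesis on $\alpha_l(\Omega\cap D)$, where $D$ is some open neighborhood of each boundary point, and its proof starts with a reduction to the global index. We show in the Appendix that the local hypothesis, read literally, does not imply \eqref{eq:triple}. This is why we use the global condition, as does \cite{CX}.
\end{remark}

The proof of Theorem \ref{th:lower} follows the scheme of \cite{CX}, in which a sublevel set of the pluricomplex Green function is split into a boundary part and an interior part of small volume. For $n\ge2$ we only have to carry it out without loss, while $n=1$ needs a better estimate of the boundary part. Most of the work goes into Theorem \ref{th:sharp}. For $n=1$ we use a Zalcman-type domain; other growth rates were realized on such domains by Xiong-Zheng \cite{XZ}. For $n\ge2$ the domain is a chain in which ``chambers'' alternate with ``tubes''. A chamber accounts for the factor $1+n/\alpha$ and can be crossed at almost no cost. A tube accounts for the factor $1+1/\alpha$ and costs $\pi/2$.

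\section{The proof of Theorem \ref{th:lower}}

After a dilation we may assume $\operatorname{diam}\Omega<1/2$. Let $\varrho$ be the relative extremal function of a closed ball $\overline B\subset\Omega$ centered at $z_0$. It is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Set
$$
h:=-\varrho,\qquad \Omega_t:=\{z\in\Omega;\,h(z)>t\},\qquad k_z:=K_\Omega(\cdot,z)/\sqrt{K_\Omega(z)} .
$$
A positive multiple of $\rho$ competes in the definition of $\varrho$, so $(H_\alpha)$ gives
\begin{equation}\label{eq:h}
|\log\delta|\lesssim h^{-1/\alpha}\quad\text{on }\Omega .
\end{equation}
Our first lemma uses convexity of Bergman kernels along sublevel sets, in the manner of Berndtsson-Lempert \cite{BL}. We denote Lebesgue measure by $\lambda$.

\begin{lemma}\label{lm:convex}
If $0<t<s<h(z)$, then
$$
\int_{\{h\le t\}}|k_z|^2\dl\le\frac ts\,\log\frac{K_{\Omega_s}(z)}{K_\Omega(z)} .
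$$
\end{lemma}

\begin{proof}
The domain $\{(\tau,\zeta)\in\mathbb C\times\Omega;\,\operatorname{Re}\tau+\varrho(\zeta)<0\}$ is pseudoconvex. By Berndtsson's theorem \cite[Theorem 1.1]{Berndtsson}, the logarithm of the Bergman kernel of its slices is psh. Hence $\phi(t):=\log K_{\Omega_t}(z)$ is convex on $(-\infty,h(z))$. From $K_\Omega(z)=|k_z(z)|^2\le K_{\Omega_t}(z)\int_{\Omega_t}|k_z|^2\dl$ we obtain
$$
\int_{\{h\le t\}}|k_z|^2\dl\le1-e^{\phi(0)-\phi(t)}\le\phi(t)-\phi(0)\le\frac ts\big(\phi(s)-\phi(0)\big).
$$
\end{proof}

The difference between $n=1$ and $n\ge2$ enters through the next lemma.

\begin{lemma}\label{lm:ratio}
Let $z$ be close to $\partial\Omega$ and $s=h(z)/4$. Then
$$
\log\frac{K_{\Omega_s}(z)}{K_\Omega(z)}\lesssim\begin{cases}|\log h(z)|,& n=1,\\ h(z)^{-1/\alpha},& n\ge2.\end{cases}
$$
\end{lemma}

\begin{proof}
Put $r=\exp(-C_1h(z)^{-1/\alpha})$ with $C_1$ large, so that $r<\delta(z)$ by \eqref{eq:h}. According to \cite[Lemma 2.1]{CZ} (see also \cite[Lemma 2.1]{CX}),
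$$
h(z)\le2h(\zeta)+C\big|\log|z-\zeta|\big|^{-\alpha}
$$
for all $z,\zeta\in\Omega$ with $|z-\zeta|$ small. Thus $B(z,r)\subset\Omega_s$ and $K_{\Omega_s}(z)\lesssim r^{-2n}$. As $K_\Omega\ge1/\lambda(\Omega)$, this settles the case $n\ge2$.

Let $n=1$ and write $\delta=\delta(z)$. The function $h$ is positive and harmonic on the disc $D(z,\delta)$. By Harnack's inequality $D(z,\delta/2)\subset\Omega_s$, so $K_{\Omega_s}(z)\lesssim\delta^{-2}$. It is therefore enough to show
\begin{equation}\label{eq:planeK}
K_\Omega(z)\gtrsim h(z)^{1+1/\alpha}\delta^{-2}.
\end{equation}
As in \cite{Zwonek}, the test function will be a Cauchy transform. Extended by zero, $h$ is subharmonic on $\mathbb C\setminus\overline B$, and its Riesz measure $\mu=\Delta h/2\pi$ there is carried by $\partial\Omega$. Take $p\in\partial\Omega$ with $|z-p|=\delta$, and let $M(t)$ be the mean of $h$ over $\partial D(p,t)$. The Poisson formula gives $M(2\delta)\ge h(z)/3$, while $M(r)\le h(z)/6$ by \eqref{eq:h}. By Jensen's formula,
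$$
\mu\big(\overline D(p,2\delta)\big)\ge\frac{M(2\delta)-M(r)}{\log(2\delta/r)}\gtrsim h(z)^{1+1/\alpha}.
$$
Let $\nu$ be the restriction of $\mu$ to the intersection of $\overline D(p,2\delta)$ with a quadrant with vertex $z$, chosen so that $\nu$ has mass $\sigma\gtrsim h(z)^{1+1/\alpha}$. Then
$$
f(\zeta):=\int\frac{\mathrm d\nu(\xi)}{\xi-\zeta}
$$
is holomorphic on $\Omega$, and $|f(z)|\gtrsim\sigma/\delta$.

Denote by $G\nu$ and $G\mu$ the positive Green potentials in $D=D(p,8\delta)$. Since $0\le h\le1$, the Riesz decomposition shows $G\nu\le G\mu\le1$, so that
$$
\int_D|\nabla G\nu|^2\dl=2\pi\int G\nu\,\mathrm d\nu\le2\pi\sigma .
$$
We have $f=2\,\partial(G\nu)/\partial\zeta+O(\sigma/\delta)$ on $D\cap\Omega$, and $|f(\zeta)|\lesssim\sigma/|\zeta-p|$ outside $D$. Hence $\|f\|^2_{L^2(\Omega)}\lesssim\sigma+\sigma^2|\log\delta|$, and
$$
K_\Omega(z)\gtrsim\delta^{-2}\big(\sigma^{-1}+|\log\delta|\big)^{-1}.
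$$
Together with \eqref{eq:h}, this proves \eqref{eq:planeK}.
\end{proof}

Let $g_w$ be the pluricomplex Green function of $\Omega$ with pole $w$, and $S_w:=\{g_w<-1\}$. By \cite{Chen99,Herbort},
\begin{equation}\label{eq:CH}
|f(w)|^2\le C_nK_\Omega(w)\int_{S_w}|f|^2\dl,\qquad f\in A^2(\Omega).
\end{equation}

\begin{lemma}[{cf. \cite[Lemmas 3.3 and 3.4]{CX}}]\label{lm:vol}
There are $c,C>0$ such that
$$
\lambda(S_w\cap\Omega_t)\le C\exp\big(-c\,(t/h(w))^{1/n}\big),\qquad w\in\Omega,\ t>0.
$$
\end{lemma}

\begin{proof}
We recall the argument. Normalize $dd^c$ so that $(dd^cg_w)^n$ is the unit mass at $w$. Given a psh function $\psi$ with $-1\le\psi\le0$, put $v=\max\{\psi,\varrho/t\}$ and $g_j=\max\{g_w,-j\}$, $j\ge1$. Since $v=\psi$ on $\Omega_t$, B\l ocki's inequality \cite{Blocki93} gives
$$
\int_{S_w\cap\Omega_t}(dd^c\psi)^n\le\int_\Omega|g_j|^n(dd^cv)^n\le n!\int_\Omega|v|(dd^cg_j)^n\le\frac{n!}{t}\int_\Omega h\,(dd^cg_j)^n .
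$$
Letting $j\to\infty$, we see that $S_w\cap\Omega_t$ has Monge-Amp\`ere capacity at most $n!\,h(w)/t$. Now use the inequality $\lambda(E)\le C\exp(-c\operatorname{Cap}(E,\Omega)^{-1/n})$ from \cite[Proposition 6.1]{ACKPZ}.
\end{proof}

\begin{prop}\label{pr:sep}
Let $T:=-\log h$ and $\Lambda=\Lambda_n(\alpha)$. There is $C_0>0$ such that if $T(z)$ is large and $T(w)\ge\Lambda T(z)+C_0\log T(z)$, then
$$
d_B(z,w)\ge\frac\pi2-\frac{C_0}{T(z)} .
$$
\end{prop}

\begin{proof}
Let $\kappa=1$ for $n=1$ and $\kappa=1+1/\alpha$ for $n\ge2$, so that $\Lambda=\kappa(1+n/\alpha)$. Write $T=T(z)$ and $t=h(z)^\kappa T^{-3}$. Lemmas \ref{lm:convex} and \ref{lm:ratio} give
$$
\int_{\{h\le t\}}|k_z|^2\dl\lesssim T^{-2}.
$$
If $C_0\ge4+3n/\alpha$, then $h(w)\le t^{1+n/\alpha}/T$. On $\Omega_t$ we have $|k_z|^2\lesssim\delta^{-2n}\le\exp(Ct^{-1/\alpha})$ by \eqref{eq:h}. So Lemma \ref{lm:vol} yields, for large $T$,
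$$
\int_{S_w\cap\Omega_t}|k_z|^2\dl\lesssim\exp\big((C-cT^{1/n})\,t^{-1/\alpha}\big)\le T^{-2}.
$$
Applying \eqref{eq:CH} to $f=k_z$, we get $|\langle k_z,k_w\rangle|\lesssim1/T$. The Bergman metric is the pull-back of the Fubini-Study metric under Kobayashi's embedding \cite{Kobayashi}, whence $d_B(z,w)\ge\arccos|\langle k_z,k_w\rangle|$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Fix a large $T_0$ and let $T_{j+1}=\Lambda T_j+C_0\log T_j$. Then $T_j\ge\Lambda^jT_0$, so the product of the numbers $T_{j+1}/(\Lambda T_j)$ converges and $T_j\asymp\Lambda^j$. Suppose $T_N\le T(z)<T_{N+1}$. A curve from $z_0$ to $z$ meets the level sets $\{T=T_j\}$, $0\le j\le N$, one after another. By Proposition \ref{pr:sep} its length is at least
$$
\sum_{j=0}^{N-1}\Big(\frac\pi2-\frac{C_0}{T_j}\Big)\ge\frac\pi2N-C.
$$
Finally, \eqref{eq:h} gives $N\log\Lambda\ge\log T(z)-C\ge\log\log|\log\delta(z)|-C'$.
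\end{proof}

\section{Bergman Length and Laurent Coefficients}

This section contains four elementary lemmas for the constructions. We identify $A^2(\Omega)$ with the space of square integrable holomorphic $n$-forms, so that norms can be computed in any holomorphic coordinates. Let $\mathcal H$ be the dual Hilbert space. A \emph{lift} of a smooth curve $\gamma:I\to\Omega$ is a smooth curve $E:I\to\mathcal H$ such that $E(s)$ is a nonzero multiple of the evaluation at $\gamma(s)$. By \cite{Kobayashi}, the Bergman length of $\gamma$ equals
\begin{equation}\label{eq:length}
\int_I\sigma(E,E')\,\mathrm ds,\qquad\text{where }\ \sigma(E,E'):=\frac{\dist(E',\mathbb CE)}{\|E\|}.
\end{equation}

\begin{lemma}\label{lm:length}
Let $A,B\in\mathcal H$ with $A\ne0$ and $\operatorname{Re}\langle A,B\rangle\ge0$. Put $v(s)=A+e^sB$. Suppose that a lift of $\gamma$ satisfies
$$
\|E-v\|+\|E'-v'\|\le\varepsilon\big(\|A\|+e^s\|B\|\big)
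$$
with $\varepsilon\le1/4$. Then $\gamma$ has length at most $\pi/2+C\varepsilon|I|$, and at most $C\varepsilon|I|$ if $B=0$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $\|v\|\ge\max\{\|A\|,e^s\|B\|\}$, and in particular $\|v'\|\le\|v\|$. The function $\sigma$ is homogeneous of degree zero, and it is Lipschitz where $1/2\le\|E\|\le2$ and $\|E'\|\le2$. Therefore
$$
\sigma(E,E')\le\sigma(v,v')+C\varepsilon\le\big\|(v/\|v\|)'\big\|+C\varepsilon .
$$
If $B=0$, then $v$ is constant. Otherwise $v/\|v\|$ moves monotonically along the great circle arc from $A/\|A\|$ to $B/\|B\|$, whose length is at most $\pi/2$.
\end{proof}

\begin{lemma}\label{lm:laurent}
Let $R\ge4$, and let $f=\sum_{\mu\in\mathbb Z^n}c_\mu w^\mu$ be holomorphic on the polyannulus $\{\max_j|\log|w_j||<R\}$, with $\int|f|^2|w_1\cdots w_n|^{-2}\dl\le1$. Then $|c_0|\le1$, and
$$
|f-c_0|+\sum_j|w_j\,\partial f/\partial w_j|\le C_ne^{-R}\quad\text{when }\max_j|\log|w_j||\le2.
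$$
\end{lemma}

\begin{proof}
Orthogonality of the monomials gives $|c_\mu|\le e^{-(R-1)(|\mu_1|+\dots+|\mu_n|)}$. Sum over $\mu\neq0$.
\end{proof}

\begin{lemma}\label{lm:cauchy}
Let $0<p<q$, $\beta>0$ and $0<\tau<1/4$. Let $X$ be the annulus $\{p/4\le|x|\le4q\}$ with one or two discs $D(-c,\tau c)$, $c>0$, removed, where the closures of the discs are disjoint and lie in the interior of the annulus. Let $g$ be holomorphic near $X$, and put $g_0=g-A-B\beta/x$ with $A,B\in\mathbb C$. Assume that

$(1)$ $|g_0|\le\varepsilon(1+\beta/|x|)$ for $|x|=p/4$ and for $|x|=4q$;

$(2)$ $\tau|g|\le\varepsilon(1+\beta/c)$ on each circle $\partial D(-c,\tau c)$.

\noindent Then $|g_0|+|xg_0'|\le C\varepsilon(1+\beta/|x|)$ for all $x\in i\mathbb R$ with $p/2\le|x|\le2q$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Apply Cauchy's formula to $g_0$ on $X$. In the integral over $\partial D(-c,\tau c)$ we may replace $g_0$ by $g$, because their difference is holomorphic on that disc. Up to absolute constants, the outer circle, the inner circle and $\partial D(-c,\tau c)$ contribute at most
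$$
\varepsilon\Big(1+\frac\beta q\Big),\qquad\varepsilon\,\frac{p+\beta}{|x|},\qquad\varepsilon\,\frac{c+\beta}{c+|x|}
$$
respectively. The same bounds hold for $xg_0'$, since $|x|\lesssim|x-\xi|$ for $\xi\in\partial X$.
\end{proof}

In the last lemma, and throughout the next section, $x$ is the first coordinate of $\mathbb C^n$.

\begin{lemma}\label{lm:glue}
Let $\Omega\subset\{x\ne0\}$ be open, $R_0>R_1>\cdots\to0$, and $u_0,u_1,\ldots>0$. Suppose that for each $i\ge0$ there is a continuous psh function $v_i:\Omega\to[-1,0)$ with
$$
v_i=-1\ \text{ on }\{|x|\ge R_i\},\qquad v_i\ge-u_{i+1}/u_i\ \text{ on }\{|x|\le2R_{i+1}\}.
$$
Then there is a continuous negative psh function $\rho_0$ on $\Omega$ such that $-\rho_0\le u_i$ on $\{|x|\le R_i\}$ for all $i$.
\end{lemma}

\begin{proof}
Let $\phi_0=u_0v_0$. For $i\ge1$ let $\phi_i=\phi_{i-1}$ on $\{|x|>R_i\}$ and $\phi_i=\max\{\phi_{i-1},u_iv_i\}$ on $\{|x|<2R_i\}$. The definitions agree on the overlap, where $u_iv_i=-u_i\le u_{i-1}v_{i-1}\le\phi_{i-1}$. The sequence $\phi_i$ is increasing and locally stationary, and we take its limit.
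\end{proof}

\section{Proof of Theorem \ref{th:sharp}}

Write $\Lambda=\Lambda_n(\alpha)$. Both constructions depend on a sequence $L_k$ with
$$
\Lambda\log L_k-C\log\log L_k\le\log L_{k+1}\le\Lambda\log L_k,
$$
whose first term is large in terms of $n$ and $\alpha$. Then $\log\log L_k=k\log\Lambda+O(1)$. We put
$$
W_k:=(\log L_k)^2,
$$
so that $W_k\le W_{k+1}\le\Lambda^2W_k$. The symbol $\varepsilon_k$ stands for any quantity bounded by $CL_k^Ce^{-cW_k}$, with $c,C>0$ independent of $k$. Such quantities are summable, and they absorb fixed powers of $L_k$ and $L_{k+1}$.

We shall construct $\Omega$ satisfying $(H_\alpha)$ and points $z_k$ such that, for large $k$,
\begin{equation}\label{eq:goal}
\delta(z_k)\le e^{-L_k/2},\qquad d_B(z_k,z_{k+1})\le\frac\pi2+\varepsilon_k .
\end{equation}
This gives $d_B(z_0,z_k)\le k\pi/2+C$ and $k\log\Lambda\le\log\log|\log\delta(z_k)|+C$, which is the upper bound in Theorem \ref{th:sharp}. The lower bound is Theorem \ref{th:lower}.

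\begin{proof}[Proof of Theorem \ref{th:sharp} for $n=1$]
Take $L_1$ large and $L_{k+1}=L_k^{1+1/\alpha}(2W_k)^{-1/\alpha}$. Let $a_0=1$, $a_k=a_{k-1}e^{-L_k}$ and
$$
\Omega=\{0<|x|<1\}\setminus\bigcup_{k\ge1}\overline D(-a_k,a_ke^{-W_k}).
$$
The function $\psi_k=\log(a_ke^{-W_k}/|x+a_k|)$ is negative and harmonic on $\Omega$. It is at most $-L_k$ for $|x|\ge a_{k-1}$ and at least $-2W_k$ for $|x|\le2a_k$. We apply Lemma \ref{lm:glue} with $R_{k-1}=a_{k-1}$, $u_{k-1}=L_k^{-\alpha}$ and $v_{k-1}=\max\{-1,\psi_k/L_k\}$, and get $\rho_0$ with $-\rho_0\le L_k^{-\alpha}$ for $|x|\le a_{k-1}$.

The maximum $\Psi=\max\{-1,\log|x|,\psi_1,\psi_2,\dots\}$ is locally finite. Since $|x+a_k|\gtrsim|x|^2$ on $\Omega$ for all $k$, we have $\delta\gtrsim|x|^2|\Psi|$. Thus $|\log\delta|\lesssim L_k+|\log|\Psi||$ for $a_k\le|x|\le a_{k-1}$, and $(H_\alpha)$ holds with $\rho=\max\{\rho_0,\Psi\}$.

Let $z_k=q_k:=\sqrt{a_{k-1}a_k}$. For $F\in A^2(\Omega)$, let $A_k(F)$ be the constant Laurent coefficient of $xF$ on the annulus $\{|\log|x/q_k||<L_k/3\}\subset\Omega$. Lemma \ref{lm:laurent} and the test function $1/(x+a_k)$ show that $L_k^{-1/2}\lesssim\|A_k\|\le1$. By Lemmas \ref{lm:laurent} and \ref{lm:length}, the circle $\{|x|=q_k\}$ has Bergman length $\varepsilon_k$.

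Let $\|F\|\le1$ and $g=(x+a_k)F$. We use Lemma \ref{lm:cauchy} with $p=q_{k+1}$, $q=q_k$, $\beta=c=a_k$, $\tau=2e^{-W_k}$, $A=A_k(F)$, $B=A_{k+1}(F)$ and $\varepsilon=\varepsilon_k$. Condition (1) follows from Lemma \ref{lm:laurent}. Condition (2) holds because $|g|\lesssim1$ on the small circle, by the mean value inequality. Consequently, along the segments $x=\pm ia_ke^{-s}$, $q_{k+1}\le|x|\le q_k$, the lift $F\mapsto g(x)$ satisfies the estimate of Lemma \ref{lm:length} with $v=A_k\mp ie^sA_{k+1}$ and $\varepsilon=\varepsilon_k$. For one of the two signs $\operatorname{Re}\langle A_k,\mp iA_{k+1}\rangle\ge0$, and the corresponding segment has length at most $\pi/2+\varepsilon_k$. As $\delta(z_k)\le q_k$, we have proved \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp} for $n\ge2$]
Put
$$
m=n-1,\qquad\theta=\frac1{4m},\qquad\gamma_j=0\ \ (1\le j<m),\qquad\gamma_m=\frac14 .
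$$
Take a large integer $L_0$ and define
$$
\ell_k=L_k^{1+n/\alpha},\qquad L_{k+1}=\big\lfloor\ell_k^{1+1/\alpha}W_k^{-2-1/\alpha}\big\rfloor .
$$
Then $L_kW_k\le\ell_k\le L_{k+1}$. Starting from $q_0=e^{8mW_0}$, set
\begin{gather*}
a_k=q_ke^{-12mW_k},\quad b_k=a_ke^{-\ell_k},\quad p_{k+1}=b_ke^{-12mW_k},\quad q_{k+1}=p_{k+1}e^{-L_{k+1}W_{k+1}},\\
q_k^-=q_ke^{-8mW_k},\qquad p_{k+1}^+=p_{k+1}e^{8mW_k},\qquad\eta_k=e^{-16mW_k}.
\end{gather*}
Thus $q_0^-=1$, $q_kp_{k+1}=a_kb_k$, and
$$
b_{k-1}\gg p_k^+\gg p_k\gg q_k\gg q_k^-\gg a_k\gg b_k .
$$
Our domain will lie over the planar domain
$$
G=\{0<|x|<1\}\setminus\bigcup_{k\ge0}\Big(\overline D(-a_k,\eta_ka_k)\cup\overline D(-b_k,\eta_kb_k)\Big).
$$
An omitted stage index is always $k$, and $j$ runs from $1$ to $m$ unless stated otherwise.

\medskip
{\it Step 1}. We construct $\Omega$.

We use coordinate systems $(x,\zeta^k)$, $k\ge0$, and $(x,Z^k)$, $k\ge1$, in $\mathbb C\times\mathbb C^m$. The standard coordinates are $(x,\zeta^0)$, and the others are defined by
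\begin{align}
\zeta_j^k&=1+e^{-(\theta+\gamma_j)\ell_k}\,\frac{x}{b_k}\,(Z_j^{k+1}-1),\label{eq:c1}\\
Z_j^k&=e^{-L_kW_k}\,\zeta_j^k\,(\zeta_{j-1}^k)^{-L_k},\qquad\text{where }\ \zeta_0^k:=\frac{q_k}{x+a_k}.\label{eq:c2}
\end{align}
More precisely, let
\begin{align*}
U_k&=\{(x,Z^k);\ 0<|x|<b_{k-1},\ |Z_j|<e^{W}\},\\
U_k'&=\{(x,\zeta^k);\ 0<|x|<q/2,\ x\ne-a,\ |\zeta_j-1|<1/L\ \ (j<m),\ |\zeta_m|<e^{L}\}.
\end{align*}
On $U_{k+1}$, formula \eqref{eq:c1} gives $|\zeta_j^k-1|\le e^{-W_k}$, so it defines an injective holomorphic map $U_{k+1}\to U_k'$. On $U_k'$, formula \eqref{eq:c2} is triangular with nonvanishing diagonal and gives $|Z_j^k|<1$, so it defines an injective holomorphic map $U_k'\to U_k$. By means of these maps we regard all $U_k$ and $U_k'$ as nested open subsets of the bounded set $U_0'\subset\mathbb C^n$.

Since $\zeta_j=e^{LW}Z_j\zeta_{j-1}^L$, the functions $\zeta_j^k$ are holomorphic on all of $U_k\setminus\{x=-a_k\}$. By induction on $j$, they satisfy
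\begin{equation}\label{eq:zeta}
\log|\zeta_j|+2W\le L^j\big(\log|\zeta_0|+2W\big)
\end{equation}
there. Consider the conditions
\begin{align*}
(T_k)\qquad&|\zeta_j^k-1|<r_{k,j}(x):=e^{W}\Big|\frac xq\Big|^{\theta}\Big|\frac x{x+a}\Big|^{\gamma_j}\Big|\frac x{x+b}\Big|^{1-2\theta-\gamma_j},\\
(R_k)\qquad&e^{-10mLW}<|Z_j^k|<e^{W}.
\end{align*}
By \eqref{eq:c1}, $(T_k)$ can also be written as
$$
|Z_j^{k+1}-1|<r'_{k,j}(x):=e^{W}\Big|\frac{p_{k+1}}x\Big|^{\theta}\Big|\frac a{x+a}\Big|^{\gamma_j}\Big|\frac b{x+b}\Big|^{1-2\theta-\gamma_j}.
$$
The tubes ($k\ge0$) and the chambers ($k\ge1$) are
\begin{align*}
\mathcal T_k&=\{(x,\zeta^k);\ x\in G,\ p_{k+1}^+/2<|x|<2q_k^-,\ (T_k)\text{ holds}\},\\
\mathcal C_k&=\{(x,Z^k);\ q_k^-/2<|x|<2p_k^+,\ (T_{k-1}),\,(R_k),\,(T_k)\text{ hold}\}.
\end{align*}
For $x$ in the range of $\mathcal C_k$ we have $x\in G$ and
\begin{equation}\label{eq:rC}
r_{k,j}\asymp e^{W_k}|x/q_k|^\theta,\qquad r'_{k-1,j}\asymp e^{W_{k-1}}|p_k/x|^\theta .
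\end{equation}
For $x$ in the range of $\mathcal T_k$ we have
\begin{equation}\label{eq:rT}
r_{k,j}\lesssim e^{-W},\quad\text{except that only }\ r_{k,m}\le e^{4mW}\ \text{ when }a/2<|x|<2a .
\end{equation}
Indeed, $e^W|x/q|^\theta\lesssim e^{-W}$ in this range. For $c=a,b$ the quotient $|x/(x+c)|$ is at most $2/\eta$, and at most $2$ unless $c/2<|x|<2c$. When $|x|<2b$, the loss $2/\eta$ is outweighed by $|x/q|^\theta\le e^{-\theta\ell}$. In particular $\mathcal T_k\subset U_k'$, and clearly $\mathcal C_k\subset U_k$.

Say that an inequality holds \emph{with room} if its larger side is at least $e$ times its smaller side. For $x$ in the range of $\mathcal C_k$ we note two facts.

(i) If $|x|\ge p/5$ and all $|Z_j-1|\le1/2$, then $(R_k)$ and $(T_k)$ hold with room. This follows from \eqref{eq:rC}, since $|\zeta_j|\le1$ by \eqref{eq:zeta}.

(ii) If $|x|\le5q$ and all $|\zeta_j-1|\le1/L$, then $(R_k)$ and $(T_{k-1})$ hold with room. This follows from \eqref{eq:rC}, since $-(8m+1)LW-CL\le\log|Z_j|\le0$ by \eqref{eq:c2}.

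Call $\{p_k^+/2<|x|<2p_k^+\}$ and $\{q_k^-/2<|x|<2q_k^-\}$ the \emph{necks} of $\mathcal C_k$. Over the first neck $r'_{k-1,j}\lesssim e^{-W_{k-1}}$, so $\mathcal C_k$ coincides there with $\mathcal T_{k-1}$ by (i). Over the second $r_{k,j}\lesssim e^{-W_k}$, so $\mathcal C_k$ coincides there with $\mathcal T_k$ by (ii). Let $\Omega$ be the component of the bounded open set $\bigcup\mathcal T_k\cup\bigcup\mathcal C_k$ which contains $\mathcal T_1$.

\medskip
{\it Step 2}. We verify $(H_\alpha)$.

First, $|\zeta_m|<e^{5mW}$ on $\Omega\cap\{|x|<p\}$. In $\mathcal C_k$ this follows from \eqref{eq:zeta} if $|\zeta_0|\le e^{-2W}$, and from $(T_k)$ otherwise. In $\mathcal T_k$ it follows from \eqref{eq:rT}, and all later pieces lie in $U_{k+1}$. The last two facts also give $|\zeta_m|\ge1/2$ for $|x|\le a/2$. Finally, $\log|\zeta_m|\le-L^nW/2$ for $p/2\le|x|\le p$ by \eqref{eq:zeta}. Hence
$$
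v_k=\max\Big\{-1,\ \frac{2(\log|\zeta_m|-5mW)}{L^nW}\Big\}\quad(|x|<p),\qquad v_k=-1\quad(|x|\ge p)
$$
is a continuous negative psh function on $\Omega$, and $v_k\ge-CL^{-n}$ for $|x|\le a/2$. The function
$$
v_k'=\max\Big\{-1,\ \frac1\ell\log\frac{\eta b}{|x+b|}\Big\}
$$
is also negative and psh. It equals $-1$ for $|x|\ge a/4$ and is at least $-CW/\ell$ for $|x|\le2b$. Here $C$ depends only on $n$. The numbers $u_k=(L_kW_k^2)^{-\alpha}$ and $u_k'=(\ell_kW_k)^{-\alpha}$ satisfy
$$
\frac{u_k'}{u_k}=\frac{W^\alpha}{L^n},\qquad\frac{u_{k+1}}{u_k'}\ge\Lambda^{-4\alpha}\,\frac{W^{1+\alpha}}{\ell}.
$$
Since $L_0$ is large, Lemma \ref{lm:glue} applies to the radii $b_0,a_1/4,b_1,a_2/4,\dots$, the numbers $u_1,u_1',u_2,u_2',\dots$ and the functions $v_1,v_1',v_2,v_2',\dots$. For $k\ge1$ and $b_k<|x|\le b_{k-1}$, the resulting function satisfies
\begin{equation}\label{eq:rho0}
-\rho_0\le(W_kS)^{-\alpha},\qquad\text{where }\ S:=\begin{cases}L_kW_k,&a_k/4<|x|\le b_{k-1},\\ \ell_k,&b_k<|x|\le a_k/4 .\end{cases}
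\end{equation}
Note that $|\log|x||\lesssim S$.

Next we attach to each defining inequality of a piece the logarithm $\psi$ of the quotient of its smaller side by its larger side. For $\mathcal C_k$ these inequalities are $(T_{k-1})$, $(R_k)$ and $(T_k)$. For $\mathcal T_k$ they are $(T_k)$, $\eta a<|x+a|$, $\eta b<|x+b|$, and also $|x|<1$ if $k=0$. Every $\psi$ is negative and psh on its piece. Let $\Psi$ be the maximum of $-1$ and these functions. Over a neck, the inequalities which belong to only one of the two pieces hold with room. So $\Psi$ is a well-defined continuous negative psh function on $\Omega$. We claim that
\begin{equation}\label{eq:delta}
|\log\delta(z)|\lesssim kS+|\log|\Psi(z)||\qquad\text{if }\ b_k<|x|\le b_{k-1},
\end{equation}
where the constants may now depend on $L_0$.

Among $\mathcal T_{k-1}$, $\mathcal C_k$, $\mathcal T_k$ choose a piece containing $z$ for which $|x|$ differs from the ends of its range by a factor of at least $2$. We work in the coordinates in which that piece was defined. At $z$, the factors $|x|$, $|x+a_i|$, $|x+b_i|$ and the radii $r$, $r'$ which occur in its definition lie between $e^{-CS}$ and $e^{CS}$. In a chamber the same holds for the $|Z_j|$, and $\zeta_j$ is a monomial in $(x+a,Z)$ with exponents of size at most $L^m$ and with $|\zeta_j(z)|\le e^{CS}$. Therefore, for a large $C_1$, all the functions $e^\psi$ are $e^{C_1S}$-Lipschitz on the coordinate ball of radius $e^{-C_1S}$ about $z$. Since $e^{\psi(z)}\le1-|\Psi(z)|/2$, the piece contains the coordinate ball of radius $r_0=e^{-C_2S}|\Psi(z)|$.

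The Jacobian determinant $J$ at $z$ of the map to the standard coordinates is a product of at most $2k$ factors. Those from \eqref{eq:c1} have modulus at least $|x|^m$. Those from \eqref{eq:c2}, at a stage $i\le k$, have modulus at least $e^{-CL_iW_i}$, because $|x+a_i|/q_i\ge e^{-28mW_i}$ on $G$. Hence $|J|\ge e^{-CkS}$. By the Cauchy estimates and the inverse function theorem, a holomorphic map from a ball of radius $r_0$ into a fixed bounded set, with Jacobian determinant $J$ at the center, covers a ball of radius $c(r_0^n|J|)^2$ about the image of the center. This proves \eqref{eq:delta}.

For $|x|>b_0$ we simply have $\delta\gtrsim|\Psi|$. Since $k\lesssim W_k$, it follows from \eqref{eq:rho0} and \eqref{eq:delta} that $(H_\alpha)$ holds with $\rho=\max\{\rho_0,\Psi\}$. In particular, $\Omega$ is pseudoconvex.

\medskip
{\it Step 3}. We cross a chamber.

Let $k\ge1$ and $V=W_{k-1}$. Define $\mathcal R_k$ by $(R_k)$ and the inequalities
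\begin{gather*}
qe^{-V/8}<|x+a|<pe^{V/8},\\
\max\{1,|Z_j|\}<e^{V/2}\Big|\frac p{x+a}\Big|^\theta,\qquad\max\{1,|\zeta_j|\}<e^{V/2}\Big|\frac{x+a}q\Big|^\theta .
\end{gather*}
This is a logarithmically convex Reinhardt domain in the variables $(x+a,Z)$, and $\mathcal R_k\subset\mathcal C_k$ by \eqref{eq:rC}. It contains the two polyannuli
\begin{align*}
P_k&=\big\{|\log|(x+a)/p||<V/8,\ \ |\log|Z_j||<V/8\big\},\\
Q_k&=\big\{|\log|\zeta_j||<V/8,\ \ 0\le j\le m\big\}.
\end{align*}
Indeed, $|\zeta_j|\le1$ on $P_k$ by \eqref{eq:zeta}, and $e^{-2LW}<|Z_j|<1$ on $Q_k$ by \eqref{eq:c2}. By (i) and (ii), the connected curve
$$
\Gamma_k=\{x\in G,\ p_{k+1}/5<|x|<5q_k,\ \zeta_1^k=\dots=\zeta_m^k=1\},
$$
on which all $Z_j^{k+1}=1$, lies in $\mathcal C_k\cup\mathcal T_k\cup\mathcal C_{k+1}$. It meets $Q_k$, $\mathcal T_k$ and $P_{k+1}$. Hence $\mathcal R_k$, $\Gamma_k$ and $\mathcal T_k$ lie in $\Omega$ for all $k\ge1$.

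On $\mathcal C_k$ consider the holomorphic form
$$
\omega_k=\frac{dx}{x+a}\wedge\frac{dZ_1}{Z_1}\wedge\dots\wedge\frac{dZ_m}{Z_m}=\frac{dx}{x+a}\wedge\frac{d\zeta_1}{\zeta_1}\wedge\dots\wedge\frac{d\zeta_m}{\zeta_m}.
$$
For $F\in A^2(\Omega)$ write $F=f_k\omega_k$, and let $A_k(F)$ be the constant Laurent coefficient of $f_k$ on $\mathcal R_k$. The systems $(x+a,Z)$ and $(\zeta_0,\dots,\zeta_m)$ are related by an invertible monomial map, so either can be used to compute it. We claim that
\begin{equation}\label{eq:A}
(LW)^{-n/2}\lesssim\|A_k\|\le1 .
\end{equation}
The upper bound comes from Lemma \ref{lm:laurent}. For the lower bound, observe that $\omega_k$ has squared norm $O((LW)^n)$ on $\mathcal C_k$ by $(R_k)$, and $O(e^{-2mV})$ over the two necks. Take a smooth cut-off $\chi(|x|)$, equal to $1$ on $[q^-,p^+]$ and supported in $(q^-/2,2p^+)$, with $|d\chi|\lesssim1/|x|$. The function
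$$
\varphi=\frac1W\Big(\log\frac{|x|^2+(q^-)^2}{|x+a_k|^2}+\log\frac{|x|^2+(p^+)^2}{|x+b_{k-1}|^2}\Big)
$$
is subharmonic on $G$ and bounded there uniformly in $k$, and $i\partial\chi\wedge\bar\partial\chi\le CW\,i\partial\bar\partial\varphi$. H\"ormander's $L^2$-estimate with weight $\varphi$ gives a solution of $\bar\partial u=\bar\partial\chi\wedge\omega_k$ on $\Omega$ with $\|u\|^2\lesssim We^{-2mV}$ (see \cite{Blocki05} for weights which are not strictly psh). Then $F=\chi\omega_k-u$ is holomorphic and $\|F\|^2\lesssim(LW)^n$. As $u$ is holomorphic on $\mathcal R_k$, Lemma \ref{lm:laurent} gives $|A_k(F)-1|\le\|u\|\le1/2$. This proves \eqref{eq:A}.

The logarithmic images of $P_k$ and $Q_k$ are parallelepipeds. Let $\Sigma_k\subset\mathcal R_k$ be the union of the tori over the segment joining their centers. By convexity, each point of this segment is the center of a half-size translate of one of the two parallelepipeds which lies in the logarithmic image of $\mathcal R_k$. So Lemma \ref{lm:laurent} applies around every torus of $\Sigma_k$, with $R=V/16$, in a dilate of one of our two coordinate systems. Passing from one system to the other costs a factor $O(L^m)$ in the logarithmic derivatives. Thus for $\|F\|\le1$, the function $f_k-A_k(F)$ and its first derivatives with respect to $(\log(x+a),\log Z)$ are bounded by $\varepsilon_k$ on $\Sigma_k$. In these coordinates any two points of $\Sigma_k$ are joined within $\Sigma_k$ by a segment of Euclidean length $O(LW)$. From \eqref{eq:A} and Lemma \ref{lm:length} with $B=0$ we conclude that, for large $k$,
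\begin{equation}\label{eq:chamber}
d_B(z,w)\le\varepsilon_k\qquad\text{for all }z,w\in\Sigma_k .
\end{equation}

\medskip
{\it Step 4}. We cross a tube.

Let $\|F\|\le1$. Near $\Gamma_k$ write $F=F^*(x,\zeta)\,dx\wedge d\zeta_1\wedge\dots\wedge d\zeta_m$, and put
$$
g(x)=x\Big(\frac x{x+b}\Big)^{m-1}F^*(x,1,\dots,1),\qquad\beta=\sqrt{ab}.
$$
We check the conditions of Lemma \ref{lm:cauchy} with $p=p_{k+1}$, $q=q_k$, $c\in\{a,b\}$, $\tau=2\eta$, $A=A_k(F)$, $B=A_{k+1}(F)$ and $\varepsilon=\varepsilon_k$.

Since $\sum_j(\theta+\gamma_j)=1/2$, the definitions of $\omega_k$ and $\omega_{k+1}$ together with \eqref{eq:c1} give
\begin{align*}
g&=\frac x{x+a}\Big(\frac x{x+b}\Big)^{m-1}f_k&&\text{on }\Gamma_k\cap\mathcal C_k,\\
g&=\frac\beta{x+a_{k+1}}\Big(\frac b{x+b}\Big)^{m-1}f_{k+1}&&\text{on }\Gamma_k\cap\mathcal C_{k+1}.
\end{align*}
By Lemma \ref{lm:laurent} on $Q_k$ and on $P_{k+1}$, we get $g=A_k(F)+O(\varepsilon_k)$ for $|x|=4q_k$, and $g=(A_{k+1}(F)+O(\varepsilon_k))\beta/x$ for $|x|=p_{k+1}/4$. As $\beta/q_k=p_{k+1}/\beta\le\varepsilon_k$, condition (1) holds.

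The fibers of $\mathcal T_k$ are polydiscs centered on $\Gamma_k$. The mean value inequality in the fibers therefore gives
$$
\int|g|^2w^2\,\frac{\mathrm d\lambda(x)}{|x|^2}\le1,
$$
where the integral is over the base of $\mathcal T_k$ and
$$
w:=\Big|\frac{x+b}x\Big|^{m-1}\prod_jr_{k,j}=e^{mW}\Big|\frac xq\cdot\frac x{x+a}\cdot\frac x{x+b}\Big|^{1/4}.
$$
Since $a/(q\eta)\ge1$, we have
\begin{align*}
w&\gtrsim e^{mW}&&\text{for }\eta a<|x+a|<3\eta a,\\
w&\gtrsim e^{mW}\sqrt{b/a}=e^{mW}b/\beta&&\text{for }\eta b<|x+b|<3\eta b.
\end{align*}
The mean value inequality on discs of radius $\eta c$ now gives $\eta|g|\lesssim e^{-mW}$ for $|x+a|=2\eta a$, and $\eta|g|\lesssim e^{-mW}\beta/b$ for $|x+b|=2\eta b$. This is condition (2).

Consider the two arcs $x=\pm i\beta e^{-s}$ of $\Gamma_k$ between the circles $|x+a_k|=q_k$ and $|x+a_{k+1}|=p_{k+1}$. Each joins $\Sigma_k$ to $\Sigma_{k+1}$, and its parameter interval has length $O(\ell_k)$. By Lemma \ref{lm:cauchy} and \eqref{eq:A}, the lift $F\mapsto g(x)$ satisfies the estimate of Lemma \ref{lm:length} with $v=A_k\mp ie^sA_{k+1}$ and $\varepsilon=\varepsilon_k$. We choose the sign so that $\operatorname{Re}\langle A_k,\mp iA_{k+1}\rangle\ge0$. The corresponding arc has Bergman length at most $\pi/2+\varepsilon_k$.

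Let $z_k\in\Sigma_k$ be the point of $\Gamma_k$ with $x=q_k-a_k$. In view of \eqref{eq:chamber}, we have $d_B(z_k,z_{k+1})\le\pi/2+\varepsilon_k$. Since $\Omega$ omits the hyperplane $\{x=0\}$, we also have $\delta(z_k)\le q_k\le e^{-L_k}$. This is \eqref{eq:goal}.
\end{proof}

\section{Appendix}

The Bergman metric can be localized near a boundary point. The following example shows that the distance from a fixed point cannot be localized in the same way.

\begin{example}
There is a bounded domain $\Omega\subset\mathbb C$ such that

$(1)$ $\liminf_{z\to\partial\Omega}d_B(z_0,z)/\log\log|\log\delta(z)|=0$;

$(2)$ each $p\in\partial\Omega$ has an open neighborhood $D$ for which $\Omega\cap D$ is connected and $\alpha_l(\Omega\cap D)=\infty$.
\end{example}

\begin{proof}
Let $G$ be the rectangle $\{0<\operatorname{Re}z<1,\ -1<\operatorname{Im}z<2\}$ without the segments $[\frac1k,\frac1k+2i]$, $k\ge2$, and let $z_0=(1-i)/2$. For $k\ge1$, denote by $c_k$ the center and by $4d_k$ the width of the tooth
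$$
T_k=\Big\{\frac1{k+1}<\operatorname{Re}z<\frac1k,\ 0<\operatorname{Im}z<2\Big\}.
$$
Given numbers $0<r_k<d_k/2$, put $\Delta_k=\overline D(c_k,r_k^3)$ and $\Omega=G\setminus\bigcup_k\Delta_k$. The constants $C_k$ below depend on $k$, but on none of the $r_j$.

(1) Join $z_0$ to $c_k+d_k$ by a fixed arc in $G\setminus\bigcup_j\overline D(c_j,d_j/2)$. Since $K_\Omega\ge1/3$, the Cauchy estimates show that its Bergman length is at most $C_k$. For $r_k\le s\le d_k$, let $E(s)$ be the evaluation at $c_k+s$. The Laurent expansion on $\{r_k^3<|z-c_k|<2d_k\}$ gives
$$
E(s)=A/s+E_1(s),\qquad\|E_1\|+\|E_1'\|\le C_k,
$$
because for $j\ge2$ the coefficient of $s^{-j}$ is a functional of norm $O(\sqrt j\,r_k^{3j-3})$. From $\|E\|^2\ge1/3$ we get $1+\|A\|/s\le C_k\|E\|$. Moreover, $\|E'\|\le C_k+\|A\|/s^2$ and $\|E'+E/s\|\le C_k/s$. Hence
$$
\sigma(E,E')\le C_k\min\big\{1+\|A\|/s^2,\ 1/\|A\|\big\}.
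$$
Splitting the integral \eqref{eq:length} at $s=\|A\|$, we find $d_B(z_0,c_k+r_k)\le C_k$. As $\delta(c_k+r_k)\le r_k$, it suffices to choose $r_k$ with $\log\log|\log r_k|\ge kC_k$.

(2) We choose $D$ so that $U=\Omega\cap D$ is connected and its Green function $g_U$ with pole $z_0$ satisfies $|g_U|\lesssim\delta_U^{1/2}$ near $\partial U$. Then $\max\{g_U,-1\}$ shows that $\alpha_l(U)=\infty$. By Beurling's estimate, this bound holds on every bounded finitely connected domain none of whose complementary components is a point.

If $p\ne i$, let $D$ be the complement of the closed set $\{i\}\cup\bigcup_{k\ge k_0}[c_k,\frac1k+i]$, where $k_0$ is so large that $p\in D$. Then $U$ is a domain of the kind just described.

If $p=i$, let $D$ be the complement of $[0,1]\setminus\bigcup_kJ_k$, where $J_k$ is an open interval in the middle of the lower side of $T_k$. We take $J_k$ so short that its harmonic measure in $T_k\setminus\Delta_k$ is at most $\dist(z,\Delta_k)$ wherever $\operatorname{Im}z\ge1/2$. This is possible because the harmonic measure vanishes on the circle $\partial\Delta_k$ and tends to zero uniformly on $\{\operatorname{Im}z\ge1/2\}$ as $J_k$ shrinks. The domain $G\cap D$ is simply connected, so away from $z_0$ we have $|g_U|\le|g_{G\cap D}|\lesssim\delta_{G\cap D}^{1/2}$. In particular, $g_U$ is bounded on the intervals $J_k$, uniformly in $k$. Now let $\delta_U(z)<1/4$. Either $\delta_U(z)=\delta_{G\cap D}(z)$, and the required bound holds, or the nearest boundary point lies on some $\Delta_k$. In the second case $z\in T_k$ and $\operatorname{Im}z\ge1/2$, so the maximum principle gives $|g_U(z)|\lesssim\delta_U(z)$.
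\end{proof}

\end{document}
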